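\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\mathring{\nabla}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Hyperbolic Mass via Capped Horospherical Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Jang and Miao that express the mass of an asymptotically hyperbolic manifold through the mean curvature of horospheres and of large horospherical discs. Both formulas are obtained, under their original hypotheses, by applying the Euclidean divergence theorem to one explicit vector field on a segment of a ball.
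\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The mass of an asymptotically hyperbolic manifold, due to Wang \cite{Wang} and Chru\'sciel--Herzlich \cite{CH}, is a limit of fluxes through large spheres. Jang and Miao \cite{JM} discovered that it can be read off from the mean curvature of horospheres alone. The purpose of this paper is to give a simpler proof of their result.

We realize hyperbolic space $(\HH^n,b)$ as $\{(z,t)\in\RR^{n,1}: t=\sqrt{1+|z|^2}\}$, put $r=|z|$, and write $\nb$ for the connection of $b$. As in \cite{CH,JM}, we call $(M^n,g)$ \emph{asymptotically hyperbolic with falloff rate $q>\frac n2$} if a chart identifies the complement of a compact subset of $M$ with the exterior of a ball in $\HH^n$, and in this chart $h=g-b$ and the scalar curvature $R_g$ satisfy
\begin{enumerate}
\item $|h|_b+|\nb h|_b+|\nb^2h|_b=O(r^{-q})$ as $r\to\infty$;
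\item $r\,(R_g+n(n-1))\in L^1(d\mu_g)$.
\end{enumerate}
To each $V\in\operatorname{span}\{t,z_1,\dots,z_n\}$ one associates the $1$-form
\begin{equation}\label{eqn:U}
\UU(V)=V\dv_bh-V\,d(\tr_bh)+(\tr_bh)\,dV-h(\nb V,\cdot).
\end{equation}
Taking $V=t,z_1,\dots,z_n$ in the mass integral
\begin{equation}\label{eqn:mass}
\lim_{r\to\infty}\int_{S_r}\UU(V)(\nu_0)\,d\sigma_b,
\end{equation}
where $\nu_0$ is the outward $b$-unit normal of $S_r=\{|z|=r\}$, gives the components $p_0,p_1,\dots,p_n$ of the mass vector.

From now on $V=t-z_1$ and $\UU=\UU(V)$, so that \eqref{eqn:mass} equals $p_0-p_1$. The half-space coordinates $y=(y_1,\hat y)$ are $y_1=1/V$ and $\hat y=(z_2,\dots,z_n)/V$. The level sets of $y_1$ are horospheres. We denote by $\nu_g$ their $g$-unit normal in the direction of decreasing $y_1$, and by $H_g=\dv_g\nu_g$ their mean curvature. For the metric $b$ this is $H_b=n-1$. The main theorem is the following.

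\begin{theorem}[{Jang--Miao \cite[Theorem 1.1]{JM}}]\label{thm:horosphere}
Suppose that $n\ge3$ and that $(M^n,g)$ is asymptotically hyperbolic with falloff rate $q>\frac n2$. Then the horospheres $\mathcal H_L=\{y_1=e^{-L}\}$ satisfy
\[
p_0-p_1=2\int_{\mathcal H_L}V(H_b-H_g)\,d\sigma_g+o(1)\qquad\text{as }L\to\infty.
\]
\end{theorem}

Our argument proves at the same time the refinement in which only a disc in $\mathcal H_L$ is used.

\begin{theorem}[{Jang--Miao \cite[Theorem 1.3]{JM}}]\label{thm:disc}
Let $(M^n,g)$ be as in Theorem \ref{thm:horosphere}, and let $\sigma(L)>0$ satisfy $\sigma(L)\to\infty$ as $L\to\infty$, together with
\begin{equation}\label{eqn:sigma}
\begin{cases}
\sigma(L)^{n-2-2q}\,e^{(n-1-q)L}\to0&\text{if }q<n-1,\\
\sigma(L)^{-n}\,L\to0&\text{if }q=n-1.
\end{cases}
\end{equation}
Then the discs $\Sigma_L=\{y_1=e^{-L},\ |\hat y|<\sigma(L)\}$ satisfy
\[
p_0-p_1=2\int_{\Sigma_L}V(H_b-H_g)\,d\sigma_g+o(1)\qquad\text{as }L\to\infty.
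\]
\end{theorem}

By rotating the chart one recovers the whole mass vector from either formula. Together with the positive mass theorem, they yield the rigidity results of \cite{JM} for metrics that are hyperbolic outside a horoball.

The proof in \cite{JM} evaluates the mass on the cylinders $\{e^{-L}\le y_1\le e^L,\ |\hat y|\le\sigma(L)\}$. The flux through each of the three faces is converted into mean curvature by an expansion of Miao and Piubello \cite{MP}. This produces integrals over the two edges and a second fundamental form term on the lateral face. The five pieces are estimated separately, and a further tail estimate leads from discs to horospheres. The related formulas for prisms and polyhedra \cite{Miao,ChaiP} are also obtained face by face.

We avoid most of this work by two observations. First, a rearrangement of the divergence of $\UU$ gives a vector field $W$ whose flux density through every horosphere is $2V(H_b-H_g)\,d\sigma_g$ \emph{pointwise}, up to quadratic terms. Thus no edge integral arises. Second, we close the disc with a cap of a Euclidean sphere $\{|y|=\rho\}$. On such a cap the decay bound for $W$ is a pure power of $y_1$, and no curvature of the cap is needed. The whole flux through it is controlled by $\int s^{q-n}\,ds$, and this one integral accounts for all the cases in \eqref{eqn:sigma}. The only formula we quote is the linearization of scalar curvature.

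\begin{remark}
Several ingredients come from earlier work. Lemma \ref{lem:bulk} is the usual argument for the existence of the mass \cite{CH,Michel}, combined with a cutoff to the background metric as in \cite{Herzlich}. That $\UU$ computes the mean curvature of a horosphere up to a tangential divergence is due to Jang and Miao \cite[Proposition 2.1 and Lemma 3.1]{JM}; Chai \cite{ChaiH} has a derivation in half-space coordinates. The same divergence is responsible for the edge term in the mass of manifolds with noncompact boundary. See \cite{ABL} for the asymptotically flat case, where large hemispheres are used, and \cite{ChaiH,AL} for horospherical boundaries. Our contribution is to absorb this divergence into $W$ and to derive both theorems from the single estimate \eqref{eqn:main}.
\end{remark}

In section \ref{sec:preliminaries} we write the mass as a volume integral and construct $W$. The two theorems are proved in section \ref{sec:proof}.

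\section{Preliminaries}\label{sec:preliminaries}

In the hyperboloidal and half-space coordinates we have
\begin{equation}\label{eqn:coordinates}
b=\frac{dr^2}{t^2}+r^2g_{\mathbb S^{n-1}}=\frac{|dy|^2}{y_1^2},\qquad V=\frac1{y_1},\qquad t=\frac{1+|y|^2}{2y_1}.
\end{equation}
Since $t\ge e^L/2$ on $\{y_1\le e^{-L}\}$, both theorems concern only the metric near infinity. We may therefore replace $g$ by $b+\chi h$, where $\chi(r)\in[0,1]$ is a smooth cutoff supported in the chart and equal to $1$ for large $r$. So we assume that $g$ is a metric on all of $\HH^n$, uniformly equivalent to $b$, and that
\begin{equation}\label{eqn:decay}
|h|_b+|\nb h|_b+|\nb^2h|_b\le Ct^{-q}\quad\text{on }\HH^n.
\end{equation}
Constants $C$, and those implied by $O(\cdot)$, depend only on $n$, $q$ and this metric.

\subsection{The mass as a volume integral}

\begin{lemma}\label{lem:bulk}
The function $\dv_b\UU$ is integrable, and $\displaystyle p_0-p_1=\int_{\HH^n}\dv_b\UU\,d\mu_b$.
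\end{lemma}

\begin{proof}
The linearization of scalar curvature at $b$ is
\[
DR_b(h)=\dv_b\dv_bh-\Delta_b\tr_bh-\langle\operatorname{Ric}_b,h\rangle_b,
\]
where $\Delta_b=\tr_b\nb^2$; see \cite[Theorem 1.174]{Besse}. As $\nb^2V=Vb$ and $\operatorname{Ric}_b=-(n-1)b$, differentiating \eqref{eqn:U} gives
\[
\dv_b\UU=V(\dv_b\dv_bh-\Delta_b\tr_bh)+(\tr_bh)\Delta_bV-\langle h,\nb^2V\rangle_b=V\,DR_b(h).
\]
In a $b$-orthonormal frame, $R_g$ is a fixed smooth function of $(h,\nb h,\nb^2h)$. By Taylor's theorem and \eqref{eqn:decay},
\begin{equation}\label{eqn:divU}
\dv_b\UU=V\,(R_g+n(n-1))+O(Vt^{-2q}).
\end{equation}
Now $0<V\le2t$. The first term is therefore integrable by condition (2), and the second because $t^{1-2q}d\mu_b=t^{-2q}r^{n-1}dr\,d\sigma_{\mathbb S^{n-1}}$ and $2q>n$. Applying the divergence theorem to \eqref{eqn:mass} finishes the proof.
\end{proof}

\subsection{A vector field for the mean curvature difference}

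Write $g_{ij}=y_1^{-2}(\delta_{ij}+k_{ij})$ in the coordinates $y$. Latin indices run from $1$ to $n$, Greek indices from $2$ to $n$, and repeated indices are summed. The $k_{ij}$ are the components of $h$ in the $b$-orthonormal frame $e_i=y_1\partial_i$. Since $\nb_{e_i}e_j=\delta_{ij}e_1-\delta_{1j}e_i$, it follows from \eqref{eqn:decay} that
\begin{equation}\label{eqn:k}
|k|+y_1|\partial k|\le Ct^{-q}.
\end{equation}
Here and below, norms without a subscript are Euclidean. Define $W=(W_1,\dots,W_n)$ by
\begin{equation}\label{eqn:W}
\begin{aligned}
W_1&=y_1^{1-n}(2\partial_\alpha k_{1\alpha}-\partial_1k_{\alpha\alpha})-(n-1)y_1^{-n}k_{11},\\
W_\alpha&=y_1^{1-n}(\partial_\beta k_{\alpha\beta}-\partial_\alpha k_{jj}).
\end{aligned}
\end{equation}
By \eqref{eqn:k} and \eqref{eqn:coordinates},
\begin{equation}\label{eqn:Wbound}
|W|\le Cy_1^{q-n}(1+|y|^2)^{-q}.
\end{equation}

\begin{proposition}\label{prop:W}
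On $\HH^n$ we have
\begin{equation}\label{eqn:divW}
\partial_iW_i\,dy=\dv_b\UU\,d\mu_b,
\end{equation}
and on each level set of $y_1$ we have
\begin{equation}\label{eqn:HW}
2V(H_b-H_g)\,d\sigma_g=\big(-W_1+O(y_1^{-n}t^{-2q})\big)\,d\hat y.
\end{equation}
\end{proposition}

\begin{proof}
In the coordinates $y$, $\dv_b\UU\,d\mu_b=\partial_iF_i\,dy$ with $F_i=y_1^{2-n}\UU(\partial_i)$. Moreover $\tr_bh=k_{jj}$, $\nb V=-\partial_1$, and
\[
(\dv_bh)_i=y_1^n\partial_j(y_1^{-n}h^j_i)-\tfrac12h^{jl}\partial_ib_{jl}
=\partial_jk_{ij}+y_1^{-1}(\delta_{1i}k_{jj}-nk_{1i}).
\]
Substituting these in \eqref{eqn:U}, we find
\[
F_i=y_1^{1-n}(\partial_jk_{ij}-\partial_ik_{jj})-(n-1)y_1^{-n}k_{1i}.
\]
Hence
\[
W_1=F_1+\partial_\alpha(y_1^{1-n}k_{1\alpha}),\qquad W_\alpha=F_\alpha-\partial_1(y_1^{1-n}k_{1\alpha}).
\]
The added terms cancel in the divergence, which proves \eqref{eqn:divW}.

Next let $\gamma=\delta+k$ and $N^i=\gamma^{1i}/\sqrt{\gamma^{11}}$. Then $\nu_g=-y_1N^i\partial_i$ and $\sqrt{\det g}=y_1^{-n}\sqrt{\det\gamma}$, so
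\[
H_g=\dv_g\nu_g=(n-1)N^1-y_1\big(\partial_iN^i+N^i\partial_i\log\sqrt{\det\gamma}\big).
\]
The right side is a fixed smooth function of $(k,y_1\partial k)$. To first order in $k$, the quantities $N^1$, $N^\alpha$, $\log\sqrt{\det\gamma}$ are $1-\frac12k_{11}$, $-k_{1\alpha}$, $\frac12k_{jj}$, respectively. Taylor's theorem and \eqref{eqn:k} thus give
\[
2(H_b-H_g)=(n-1)k_{11}+y_1(\partial_1k_{\alpha\alpha}-2\partial_\alpha k_{1\alpha})+O(t^{-2q})=-y_1^nW_1+O(t^{-2q}).
\]
We multiply by $V\,d\sigma_g=y_1^{-n}(1+O(t^{-q}))\,d\hat y$ and use $y_1^nW_1=O(t^{-q})$ to obtain \eqref{eqn:HW}.
\end{proof}

\section{Hyperbolic mass via capped discs}\label{sec:proof}

For $0<\eps<\rho$, consider the compact ball segment
\[
\Omega_{\eps,\rho}=\{y_1\ge\eps,\ |y|\le\rho\}.
\]
Its boundary consists of a disc $D_{\eps,\rho}\subset\{y_1=\eps\}$ and a cap $\Gamma\subset\{|y|=\rho\}$. We apply the Euclidean divergence theorem to $W$ on $\Omega_{\eps,\rho}$.

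The outward flux through the disc is $-\int_{D_{\eps,\rho}}W_1\,d\hat y$. By \eqref{eqn:HW} and \eqref{eqn:coordinates}, it differs from $2\int_{D_{\eps,\rho}}V(H_b-H_g)\,d\sigma_g$ by at most
\[
C\eps^{2q-n}\int_{\RR^{n-1}}(1+|\hat y|^2)^{-2q}\,d\hat y=O(\eps^{2q-n}).
\]
On the cap, \eqref{eqn:Wbound} gives $|W|\le C\rho^{-2q}s^{q-n}$ at height $y_1=s$. Since $n\ge3$, the Euclidean area element of $\Gamma$ satisfies
\[
\rho\,(\rho^2-s^2)^{\frac{n-3}2}\,ds\,d\sigma_{\mathbb S^{n-2}}\le\rho^{n-2}\,ds\,d\sigma_{\mathbb S^{n-2}}.
\]
In view of \eqref{eqn:divW}, we have shown that
\begin{equation}\label{eqn:main}
\left|\int_{\Omega_{\eps,\rho}}\dv_b\UU\,d\mu_b-2\int_{D_{\eps,\rho}}V(H_b-H_g)\,d\sigma_g\right|\le C\eps^{2q-n}+CE(\eps,\rho),
\end{equation}
where
\begin{equation}\label{eqn:E}
E(\eps,\rho)=\rho^{n-2-2q}\int_\eps^\rho s^{q-n}\,ds\le C
\begin{cases}
\rho^{n-2-2q}\,\eps^{q-n+1}&\text{if }q<n-1,\\
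\rho^{-n}\log(\rho/\eps)&\text{if }q=n-1,\\
\rho^{-1-q}&\text{if }q>n-1.
\end{cases}
\end{equation}
All three powers of $\rho$ are negative. The two theorems are two ways of passing to the limit in \eqref{eqn:main}.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Take $\eps=e^{-L}$ and $\rho=\sqrt{\sigma(L)^2+\eps^2}$, so that $D_{\eps,\rho}$ is the closure of $\Sigma_L$, and let $L\to\infty$. Then $\eps^{2q-n}\to0$. Since $\rho\ge\sigma(L)\to\infty$, \eqref{eqn:sigma} and \eqref{eqn:E} show that $E(\eps,\rho)\to0$. Each point of $\HH^n$ lies in $\Omega_{\eps,\rho}$ for all large $L$, so the first integral in \eqref{eqn:main} tends to $p_0-p_1$ by Lemma \ref{lem:bulk} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horosphere}]
Fix $\eps=e^{-L}$. Because $2q>n-1$, \eqref{eqn:Wbound} and \eqref{eqn:HW} show that $V(H_b-H_g)$ is integrable on $\mathcal H_L$. As $\rho\to\infty$ we have $E(\eps,\rho)\to0$, so \eqref{eqn:main} becomes
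\begin{equation}\label{eqn:horoball}
2\int_{\mathcal H_L}V(H_b-H_g)\,d\sigma_g=\int_{\{y_1\ge e^{-L}\}}\dv_b\UU\,d\mu_b+O(e^{(n-2q)L}).
\end{equation}
By Lemma \ref{lem:bulk}, the right side tends to $p_0-p_1$ as $L\to\infty$.
\end{proof}

\begin{remark}
The proof also identifies the $o(1)$ term in Theorem \ref{thm:horosphere}. By \eqref{eqn:coordinates}, the integral of $Vt^{-2q}\,d\mu_b$ over $\{y_1<e^{-L}\}$ is $O(e^{(n-2q)L})$. Hence Lemma \ref{lem:bulk}, \eqref{eqn:divU} and \eqref{eqn:horoball} give, for large $L$,
\[
p_0-p_1=2\int_{\mathcal H_L}V(H_b-H_g)\,d\sigma_g+\int_{\{y_1<e^{-L}\}}V\,(R_g+n(n-1))\,d\mu_b+O(e^{(n-2q)L}).
\]
\end{remark}

\end{document}
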